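\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\FN}{\mathfrak F^N}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\pd}{\boldsymbol p_{\mathrm{dif}}}
\newcommand{\gx}{\gamma_{\mathrm{ext}}}
\newcommand{\q}[2]{\langle #1^{\otimes2},#2\rangle}

\title[The range of Gaussian fluctuations for RWRE]{Random walks in space-time random media in dimensions $d\ge2$: the exact range of Gaussian fluctuations}
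\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a random walk driven by a stochastic flow of kernels in dimension $d\ge2$, and the fluctuations of its quenched law in a diffusive window far out in the tail. Drillick and Parekh proved that these are Gaussian when the window sits at a sufficiently small multiple of a critical scale. We remove the smallness condition, under their assumptions on the environment, and find where the Gaussian behavior ends.

The answer depends on the second moment $\Gamma_N$ of the tilted mass. In $d=2$ the additive stochastic heat equation appears whenever $\Gamma_N=o(\log N)$, which covers the conjectured subcritical range and a quasi-critical one. Otherwise no normalization gives a Gaussian limit. In $d\ge3$ the same equation appears when $\Gamma_N$ is bounded, and there is no nonzero continuous limit when $\Gamma_N$ grows exponentially. For finite-range lattice models we also settle the remaining critical case, where the limit is Gaussian with an additional factor $\sqrt{\log N}$ in the normalization.
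\end{abstract}

\maketitle

\section{Introduction}

A random walk in a dynamic random environment (RWRE) jumps according to transition probabilities that are themselves random and are drawn afresh at each time step. Its law given the environment is called the \emph{quenched} law. Near the center of this law the environment averages out, leaving small Gaussian corrections. The corrections grow as one moves into the tail, and at some point they stop being Gaussian.

For generic models at time $N$, Drillick and Parekh \cite{DP} placed this point at distance of order $N/\sqrt{\log N}$ in $d=2$ and of order $N$ in $d\ge3$. At these \emph{critical scales} they proved Gaussian fluctuations below a small, unspecified threshold. In $d=2$ they predicted that the result holds until the noise coefficient blows up. In $d\ge3$ they asked whether there is an analogous critical value, and what happens there. This paper answers these questions as follows.
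\begin{enumerate}
\item In $d=2$ we prove the prediction. More precisely, we give a necessary and sufficient condition for Gaussian fluctuations at the critical scale.
\item In $d\ge3$ we prove Gaussian fluctuations in the whole $L^2$ region. We rule out every nonzero continuous limit when the second moment grows exponentially.
\item For finite-range lattice models in $d\ge3$ we find the fluctuations on the critical surface between these two regions.
\end{enumerate}

\subsection{Background}
Gaussian corrections in the bulk have been studied since \cite{BMP}; see \cite{KLM} for a recent result in all dimensions. In $d=1$ the Gaussian regime ends with a crossover to the KPZ equation \cite{DDP,Par}, and \cite{DP} covers everything below that crossover. For $d\ge2$ the guiding analogy is with directed polymers, the location of the window acting as an inverse temperature. An RWRE differs from a polymer in that its noise is of order one at the microscopic scale however small the tilt. Its two-point interaction also has no definite sign.

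\subsection{Definition and assumptions for the model}
Let $I$ be a closed subgroup of $\R^d$ that spans $\R^d$. Its Haar measure $dx$ is normalized so that large balls have asymptotically their Lebesgue volume. Markov kernels on $I$ are taken to be weakly continuous in the starting point.

\begin{ass}\label{a1}
The random Markov kernels $K_1,K_2,\dots$ on $I$ satisfy the following.
\begin{enumerate}
\item They are i.i.d., and their law is invariant under translations of $I$.
\item The measure $\mu=\E K_1(0,\cdot)$ has an exponential moment. If $d=2$, its covariance matrix is the identity.
\item The integer $p\ge1$ is the lowest degree of a polynomial whose integral against $K_1(0,\cdot)$ is not deterministic.
\item If at most four points $x_i$ are split into two groups at distance $r$, then $\E\bigotimes_iK_1(x_i,\cdot)$ is within $Ce^{-cr}$ in total variation of the product of the corresponding measures for the two groups.
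\item The kernel $\pd g(x)=\E\iint g(y-y')K_1(x,dy)K_1(0,dy')$ is continuous in $x$ in total variation. The associated chain can reach every nonempty open set from every point.
\end{enumerate}
\end{ass}

This is \cite[Assumption 1.2]{DP}, with mixing required for four points only. The examples given there include lattice walks, Kraichnan flows and the KMP model. The next condition is used only for Theorem \ref{main3}.

\begin{ass}[Finite range]\label{a2}
We have $I=\mathbb Z^d$, and there is $R_0$ such that jumps have length at most $R_0$ and any two families of rows of $K_1$ at distance more than $R_0$ are independent.
\end{ass}

\subsection{Setup and main results}
Let $M(\vs)=\int e^{\vs\cdot y}\mu(dy)$. Let $\mathcal D$ be the interior of the set of $\vs$ for which $\int e^{\vs\cdot y}K_1(0,dy)$ has a finite second moment. It contains $0$, and equals $\R^d$ if $\mu$ has all exponential moments. For $\vs\in\mathcal D$ set
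\begin{gather*}
A_n(x,dy)=M(\vs)^{-1}e^{\vs\cdot(y-x)}K_n(x,dy),\qquad A_{m,n}=A_{m+1}\cdots A_n,\\
W_n(x)=A_{0,n}(x,I),\qquad \Gamma_n(\vs)=\E[W_n(0)^2].
\end{gather*}
Since $W_n(0)$ is a martingale, $\Gamma_n$ is nondecreasing in $n$. The mean $\bar A=\E A_1$ is the kernel of a random walk. We write $\mathbf m$ and $\Sigma$ for the mean and covariance of its steps, and $G_t$ for the centered Gaussian density with covariance $t\Sigma$.

Fix tilts $\vs_N\to\vs_\infty\in\mathcal D$ and probability measures $\nu_N$ on $I$, which are the tilted initial states. With $\vs=\vs_N$, put $Z_n=\nu_NA_{0,n}$ and
\[
\phi_n(x)=\phi\Big(\frac{x-n\mathbf m}{\sqrt N}\Big),\qquad \mathfrak H^N(n/N,\phi)=\int\phi_n\,dZ_n,\qquad \FN=\mathfrak H^N-\E\mathfrak H^N,
\]
interpolating linearly in time. Then $\mathfrak H^N$ is the macroscopic quenched density field of \cite{DP}. We always assume their condition on the initial data, in the following form.

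\begin{defn}[Good initial data]\label{good}
The measures $\mathfrak H^N(0,\cdot)$ have uniformly exponential tails and converge weakly to some $\mathfrak H_0$. For some $\e\in(0,\frac12)$, every ball of radius $r\ge1$ has $\nu_N$-mass at most $C(r/\sqrt N)^{d-2+2\e}$.
\end{defn}

With $\Sigma$ evaluated at $\vs_\infty$, let $\rho_t=G_t*\mathfrak H_0$, and let $\U_\sigma$ solve
\begin{equation}\label{ew}
\partial_t\U=\tfrac12\operatorname{div}(\Sigma\nabla\U)+\sigma\rho_t(x)\,\dot{\mathcal W}(t,x),\qquad \U(0,\cdot)=0,
\end{equation}
where $\dot{\mathcal W}$ is space-time white noise. Let $\mathcal X$ be a polynomially weighted H\"older space $C^{\alpha,\tau}(\R^d)$ as in \cite[Section 6.1]{DP}, with $\alpha<-d-3$ and $\tau>1$. The symbol $\Rightarrow$ means convergence in law in $C([0,\infty),\mathcal X)$.

In $d=2$ the noise coefficient is $\gx(v)^2=\pi^{\rm inv}(\zeta_v)$, where
\begin{gather*}
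\zeta_v(x)=\frac1{(p!)^2}\operatorname{Cov}\Big(\int(v\cdot(y-x))^pK_1(x,dy),\int(v\cdot y)^pK_1(0,dy)\Big),\\
\pi^{\rm inv}(f)=\lim_{t\to\infty}\frac2{\log t}\sum_{n\ge0}e^{-n/t}\pd^nf(0).
\end{gather*}
We show below that this limit exists. It is the invariant measure of $\pd$ in the unit normalization of \cite[Theorem 4.17]{DP}.

\begin{thm}[Main result in $d=2$]\label{main1}
Let $d=2$ and let Assumption \ref{a1} hold. Suppose $(\log N)^{1/(2p)}\vs_N\to v\ne0$, and write $\Gamma_N=\Gamma_N(\vs_N)$.
\begin{enumerate}
\item[(a)] If $\Gamma_N=o(\log N)$, then $\sqrt{(\log N)/\Gamma_N}\;\FN\Rightarrow\U_\sigma$ with $\sigma^2=2\pi\gx(v)^2$.
\item[(b)] If $\gx(v)^2<2$, then $\Gamma_N\to(1-\frac12\gx(v)^2)^{-1}$. Consequently
\[
|\vs_N|^{-p}\FN\Rightarrow\U_\sigma,\qquad \sigma^2=\frac{2\pi}{|v|^{2p}}\,\frac{\gx(v)^2}{1-\frac12\gx(v)^2}.
\]
\item[(c)] Suppose $\Gamma_N/\log N$ does not tend to $0$. Let $t>0$ and $0\le\phi\in C_c^\infty(\R^2)$. Then there are no constants $b_N>0$ for which $b_N\FN(t,\phi)$ has a nondegenerate Gaussian limit.
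\end{enumerate}
\end{thm}

Part (b) is the statement predicted in \cite{DP} and proved there for small $v$. Part (a) also covers the quasi-critical sequences, those with $1\ll\Gamma_N\ll\log N$.

For $d\ge3$, call $v\in\mathcal D$ \emph{subcritical} if $\sup_n\Gamma_n(v)<\infty$, \emph{supercritical} if $\limsup_n\Gamma_n(v)^{1/n}>1$, and \emph{critical} otherwise.

\begin{thm}[Main result in $d\ge3$]\label{main2}
Let $d\ge3$, let Assumption \ref{a1} hold, and suppose $\vs_N\to v\in\mathcal D$.
\begin{enumerate}
\item[(a)] The subcritical set is open. If $v$ belongs to it, then $N^{(d-2)/4}\FN\Rightarrow\U_\sigma$, where
\[
\sigma^2=\lim_{n\to\infty}\frac1n\int_I\operatorname{Cov}(W_n(x),W_n(0))\,dx<\infty\qquad(\vs=v).
\]
\item[(b)] If $v$ is supercritical and $b_N\FN$ is tight in $C([0,\infty),\mathcal X)$ for some constants $b_N>0$, then $b_N\FN\Rightarrow0$.
\end{enumerate}
\end{thm}

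\begin{thm}[The critical surface in $d\ge3$]\label{main3}
Let $d\ge3$ and let Assumptions \ref{a1} and \ref{a2} hold. Every boundary point of the subcritical set is critical. If $\vs_N\equiv v$ is critical, then
\[
\frac{N^{(d-2)/4}}{\sqrt{\log N}}\,\FN\Rightarrow\U_\sigma,
\]
with $\sigma\in(0,\infty)$ given by \eqref{sigmac}.
\end{thm}

Critical points do exist. Suppose $y$ is an extreme point of the convex hull of $\operatorname{supp}\mu$ and $K_1(0,y)$ is not deterministic. As $\vs\to\infty$ in a direction exposing $y$, we have $\E A_1(0,y)^2\to\E K_1(0,y)^2/\mu(y)^2>1$. Such $\vs$ are eventually supercritical, while $0$ is subcritical.

\subsection{Intuition and ideas of the proof}
\textbf{1. Martingale problem.} As in \cite{DP}, the Gaussian limits follow from a law of large numbers for a quadratic variation field. We ask only for convergence in probability, so we do not need the high moments that force a small tilt.

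\textbf{2. A recursion over scales in $d=2$.} The quadratic variation over a time interval is controlled by the concentration of mass at smaller scales. That concentration is in turn controlled by the quadratic variation at larger scales. Combining the two bounds gives a contraction when $\Gamma_N/\log N$ is small.

\textbf{3. Two spines at criticality.} Biasing the environment by a squared mass singles out two paths. At a critical tilt they collide infinitely often, and the squared mass along them grows by a factor $e^\lambda$ per collision. The highest peak among $N^{1+d/2}$ sites therefore takes about $\frac{d+2}{2\lambda}\log N$ collisions to build, which explains the logarithm. The delicate point is that $\lambda>0$, a marginal effect when $d=3$.

\subsection{The broader picture and some open problems}
We do not prove Theorem \ref{main3} without Assumption \ref{a2}, and we do not treat sequences $\vs_N$ that approach a critical point. Theorem \ref{main2}(b) excludes continuous limits but does not say what replaces them.

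\subsection{Previously known fluctuation results}
The closest results are \cite[Theorems 1.15 and 1.18]{DP}. We take the model and the martingale strategy from that paper, but we do not use its estimates. Drillick, Hou and Parekh \cite{DHP} prove that a class of finite-range planar flows, including RWRE, converges in the critical window to the stochastic heat flow of \cite{CSZ23}. Theorem \ref{main1} deals with the range below that window.

For directed polymers with i.i.d.\ weights, the planar subcritical and quasi-critical regimes are treated in \cite{CSZ17} and \cite{CCR}. The full $L^2$ region in $d\ge3$ is due to Lygkonis and Zygouras \cite{LZ} and, for the mollified heat equation, to Cosco, Nakajima and Nakashima \cite{CNN}. Our local approximation in Section \ref{s5} is in the spirit of \cite{CNN}. Junk \cite{Junk} showed that polymer fluctuations are larger beyond that region. The tail estimates of Junk and Lacoin \cite{JL} suggest a logarithm on its boundary.

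The rank-one resolvent expansion in Section \ref{s4} is modeled on weakly coupled Schr\"odinger operators \cite{Sim}. The spine construction for polymers is Birkner's \cite{Bir}. The quadratic statistic and coarse graining in Appendix \ref{app} adapt ideas on marginal relevance from \cite{GLT,BT,BS}.

\smallskip
\textbf{Outline.} Section \ref{s2} collects estimates on the tilted kernels. Section \ref{s3} reduces the Gaussian limits to the quadratic variation field. Sections \ref{s4}, \ref{s5} and \ref{s6} prove Theorems \ref{main1}, \ref{main2} and \ref{main3}. Appendix \ref{app} shows that $\lambda>0$.

\section{The tilted two-point kernel}\label{s2}

Estimates in this section are uniform for $\vs$ near $\vs_\infty$. Write $\F_n=\sigma(K_1,\dots,K_n)$ and $\bar Z_n=\nu_N\bar A^n$. Fix a small $\kappa>0$ and let $F(x)=e^{-\kappa|x|}$. Let $\B_-\subset\B\subset\B_+$ be the spaces of Borel functions on $I$ with norms $\sup|f|/F$, $\sup|f|$ and $\sup|f|F$. For a finite signed measure $\eta$ put
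\[
\q\eta g=\iint g(x-y)\eta(dx)\eta(dy),\qquad \|\eta\|^2=\q\eta F.
\]
The Fourier transform of $F$ on $\R^d$ is comparable to $(1+|\xi|)^{-d-1}$. Hence $\|\cdot\|$ is a Hilbert norm, and $\bar A$ is a contraction for it. For $\eta\ge0$ let $\mathcal N_n(\eta)$ be the sum of the squared masses of the cubes of a grid of side $\sqrt n$. By Cauchy--Schwarz, for each fixed $c>0$,
\begin{equation}\label{cells}
\q\eta{e^{-c|\cdot|/\sqrt n}}\asymp\mathcal N_n(\eta)\asymp\q\eta{\ind_{|\cdot|\le\sqrt n}}.
\end{equation}

For $\theta\in\R^d$ define
\[
T_\theta g(x)=\E\iint e^{i\theta\cdot(y-x-\mathbf m)}g(y-y')A_1(x,dy)A_1(0,dy').
\]
Let $P_\theta$ be the same operator with $\bar A$ in place of $A_1$, and let $V_\theta=T_\theta-P_\theta$. We omit $\theta$ when it is $0$. Then
\[
\E\q{(\eta A_1)}g=\q\eta{Tg},\qquad T^n1(x)=\E[W_n(x)W_n(0)]=1+\sum_{k<n}T^k\vt(x),\qquad \vt:=V1.
\]
The measures $T(x,\cdot)$ and $\pd(x,\cdot)$ are equivalent, so $T$ is irreducible.

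\begin{lem}\label{kernel}
For all sufficiently small $\kappa$ the following hold.
\begin{enumerate}
\item[(a)] $T_\theta$ and $P_\theta$ are bounded on $\B_-$ and on $\B$, and $|V_\theta g|\le C\|g\|_{\B_+}F^2$. These operators are Lipschitz in $(\vs,\theta)$ in the corresponding norms.
\item[(b)] The step law of $P$ has a density. Both $T$ and $P$ map $\B$ into continuous functions.
\item[(c)] Let $g_k$ be bounded in $\B$. Then $Vg_k$ converges pointwise along a subsequence. If $g_k\to0$ pointwise, then $Vg_k\to0$ in $\B_-$.
\item[(d)] At $\vs=0$ the operator $V:\B_+\to\B_-$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
The untilted joint law of two steps $(y,y')$ taken from $x$ and $0$ is within $Ce^{-c|x|}$ of $\mu^{\otimes2}$. Since $\vs_\infty\in\mathcal D$, Cauchy--Schwarz gives a small $\delta>0$ such that $e^{\vs_\infty\cdot(y+y')+2\delta(|y|+|y'|)}$ is bounded in $L^{1+\delta}$ of both laws, uniformly in $x$. H\"older's inequality gives (a), and also
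\begin{equation}\label{holder}
T|g|\le C(\pd|g|)^{\delta/(1+\delta)}\qquad(|g|\le1).
\end{equation}
Comparing $\pd(x,\cdot)$ with $\pd(x+a,\cdot)$ for large $x$ shows that translation acts continuously in total variation on the untilted step law of $P$. This law therefore has a density, and so do its tilted versions. Weak continuity of $K_1$ makes $Tg$ continuous for bounded continuous $g$. For general $g\in\B$, approximate $g$ in $L^1(\pd(x,\cdot))$ and use \eqref{holder} and the continuity of $\pd$. This proves (b).

By continuity of $\pd$ and separability, all the measures $V(x,\cdot)$ are absolutely continuous with respect to one finite measure. Weak-$*$ compactness gives the subsequence in (c). If $g_k\to0$, then $\pd|g_k|$ and $P|g_k|$ tend to $0$ locally uniformly, by equicontinuity. With \eqref{holder} and the bound $CF^2$ this completes (c). Equicontinuity and the same bound give (d), by Arzel\`a--Ascoli.
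\end{proof}

\begin{lem}\label{free}
Uniformly over small $\theta$, $x\in I$, $n\ge1$ and $\|f\|_{\B_-}\le1$,
\begin{equation}\label{llt}
P_\theta^nf(x)=\Big(\int_If\Big)\int_{\R^d}e^{i\theta\cdot w}G_n(w)G_n(w+x)\,dw+O(n^{-(d+1)/2}).
\end{equation}
For $\eta\ge0$ we have $\|\eta\bar A^n\|^2\le Cn^{-d/2}\mathcal N_n(\eta)$, with a matching lower bound for large $n$. In particular,
\begin{equation}\label{mean}
\|\bar Z_n\|^2\le CN^{-d/2}\big((n+1)/N\big)^{\e-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi$ be the characteristic function of a centered step of $\bar A$. The operator $P_\theta$ has a complex step law $q$, with transform $\varphi(\xi+\theta)\overline{\varphi(\xi)}$ on the dual group of $I$. By irreducibility, $\operatorname{supp}\mu-\operatorname{supp}\mu$ generates a dense subgroup of $I$. Together with Riemann--Lebesgue for $|\varphi|^2$, this gives $|\varphi|\le1-c$ outside any fixed neighborhood of $0$.

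Write $q=q_1+q_2$, where $q_1$ has a bounded density and $\|q_2\|_{TV}\le\frac12$. Then $\hat q^n-\hat q_2^n=\hat q_1\sum_{j<n}\hat q_2^j\hat q^{n-1-j}$, and $\hat f\hat q_1$ is integrable by Plancherel. So Fourier inversion holds up to $O(2^{-n})$, and frequencies away from $0$ contribute $O(e^{-cn})$. Near $0$ use $\hat f(\xi)=\int f+O(|\xi|)$ and $|\varphi(\xi)^n-e^{-n\xi\cdot\Sigma\xi/2}|\le Cn^{-1/2}e^{-cn|\xi|^2}$. This gives \eqref{llt}.

The same splitting of frequencies gives $\|\eta\bar A^n\|^2\le C\int_{\R^d}e^{-cn|\xi|^2}|\hat\eta|^2d\xi+e^{-cn}\|\eta\|^2$. The upper bound follows from Plancherel and \eqref{cells}. The lower bound follows from \eqref{llt} with $f=F$. Definition \ref{good} then gives \eqref{mean}.
\end{proof}

The Gaussian integral in \eqref{llt} equals $G_{2n}(x)e^{-i\theta\cdot x/2-n\theta\cdot\Sigma\theta/4}$. Hence
\begin{equation}\label{osc}
|P_\theta^nf|\le C(1+n)^{-d/2},\qquad |P_\theta^nf(x)-P_\theta^nf(0)|\le C(1+|x|)(1+n)^{-(d+1)/2}.
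\end{equation}

\begin{lem}\label{step}
There is $\delta>0$ with the following property. Let $\eta\ge0$ be a finite measure, let $|w(x,y)|\le e^{\vs_\infty\cdot y+\delta|y|}$, and set
\[
\Delta=\iint w(x,y)\big(K_1(x,x+dy)-\mu(dy)\big)\eta(dx).
\]
The variables $|\Delta|^2/\|\eta\|^2$ are uniformly integrable over all such $\eta$ and $w$. If $\vs_\infty=0$, then $\E|\Delta|^4\le C\|\eta\|^4$.
\end{lem}

\begin{proof}
Write $\Delta=\int\Xi(x)\eta(dx)$. As in Lemma \ref{kernel}, $|\operatorname{Cov}(\Xi(x),\Xi(x'))|\le CF(x-x')^2$, even with $2\delta$ in place of $\delta$. Thus $\E|\Delta|^2\le C\|\eta\|^2$.

Suppose $\vs_\infty=0$, or that $w$ is bounded. Four points of diameter $r$ split into two groups at distance at least $r/3$. By Assumption \ref{a1}(4) and Cauchy--Schwarz, the fourth joint cumulant of $\Xi$ at these points is $O(e^{-cr})$. Its integral against $\eta^{\otimes4}$ is at most $C\mathcal N_1(\eta)^2$, so $\E|\Delta|^4\le C\|\eta\|^4$.

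In general, split $w$ at $|y|=R$. The bounded part satisfies the fourth moment bound. The other part has second moment at most $Ce^{-2\delta R}\|\eta\|^2$.
\end{proof}

For $0\le z<1$ let $R_\theta(z)=\sum_nz^nP_\theta^n$. Let $r(T)$ be the spectral radius of $T$ on $\B$.

\begin{lem}\label{res}
If $r(T)>1$, then $1-zVR(z)$ is not invertible on $\B_-$ at $z=1/r(T)$. If $zr(T)<1$ and $1-zV_\theta R_\theta(z)$ is invertible on $\B_-$, then
\[
\sum_nz^nT_\theta^nf=R_\theta(z)\big(1-zV_\theta R_\theta(z)\big)^{-1}f\qquad(f\in\B_-).
\]
\end{lem}

\begin{proof}
We have $1-zT_\theta=(1-zV_\theta R_\theta(z))(1-zP_\theta)$ and $|T_\theta^nf|\le T^n|f|$. Since $VR(z)$ maps $\B$ into $\B_-$, invertibility of $1-zVR(z)$ on $\B_-$ implies invertibility on $\B$. Finally, the spectral radius of a positive operator on a Banach lattice belongs to its spectrum.
\end{proof}

\section{A discrete stochastic heat equation and its quadratic variation}\label{s3}

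Set $\beta=(\log N)^{-1/2}$ if $d=2$, and $\beta=1$ if $d\ge3$. By Assumption \ref{a1}(3), subtracting a polynomial of degree less than $p$ from $w(x,\cdot)$ does not change $\Delta$ in Lemma \ref{step}. In $d=2$,
\begin{equation}\label{taylor}
\beta^{-1}\Big(e^{\vs_N\cdot y}-\sum_{j<p}\frac{(\vs_N\cdot y)^j}{j!}\Big)=\frac{(v\cdot y)^p}{p!}+o(1)e^{\delta|y|}.
\end{equation}
It follows that $\beta^{-2}\vt\to\vt_*$ in $\B_-$. Here $\vt_*=\zeta_v$ if $d=2$, and $\vt_*$ is $\vt$ evaluated at $v$ if $d\ge3$. The function $\vt_*$ is continuous and $O(F^2)$, so it lies in the closure of $C_c^\infty$ in $\B_-$.

Consider the martingale $M_n(\phi)=\sum_{k<n}\int\phi_{k+1}\,d(Z_kA_{k+1}-Z_k\bar A)$. We have
\begin{equation}\label{dshe}
\FN(n/N,\phi)=M_n(\phi)+\frac1N\sum_{k<n}\FN(k/N,\mathcal L_N\phi),
\end{equation}
where $\mathcal L_N\phi(x)=N\int[\phi(x+(y-\mathbf m)/\sqrt N)-\phi(x)]\bar A(0,dy)$. For Schwartz $\phi$, this converges to $\frac12\operatorname{div}(\Sigma\nabla\phi)$ in the Schwartz topology.

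Write $\phi_{n+1}(x+y)=\phi_n(x)+O(N^{-1/2}(1+|y|))$ and note that $N^{-1/2}\ll\beta$. Lemma \ref{step} and \eqref{taylor} show that
\begin{equation}\label{ui}
\frac{|M_{n+1}(\phi)-M_n(\phi)|^2}{\beta^2\|\phi\|_{C^1}^2\|Z_n\|^2}\ \text{ is uniformly integrable conditionally on }\F_n.
\end{equation}
For fixed real $\phi$ they also give
\begin{equation}\label{bracket}
\beta^{-2}\E\big[|M_{n+1}(\phi)-M_n(\phi)|^2\,\big|\,\F_n\big]=\iint\phi_n(x)^2\vt_*(x-y)Z_n(dx)Z_n(dy)+o(1)\|Z_n\|^2.
\end{equation}
The function $e_\omega(x)=e^{i\omega\cdot x}$ is an eigenfunction of $1+N^{-1}\mathcal L_N$. Its eigenvalue is $1+O(|\omega|^2/N)$ and has modulus at most one. Solving \eqref{dshe} gives
\begin{equation}\label{mode}
\sup_{s\le t}|\FN(s,e_\omega)|\le C_t(1+|\omega|^2)\max_{n\le Nt+1}|M_n(e_\omega)|.
\end{equation}

Following \cite{DP}, define the \emph{quadratic variation field}
\[
Q_N^f(t,\phi)=N^{d/2-1}\sum_{n<Nt}\iint\phi_n(x)f(x-y)Z_n(dx)Z_n(dy).
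\]

\begin{prop}\label{reduce}
Suppose there are $a_N>0$ and a functional $\Pi$ such that, for all $f\in C_c^\infty(\R^d)$, $t>0$ and $\omega\in\R^d$,
\begin{equation}\label{lln}
a_N^{-1}Q_N^f(t,e_\omega)\longrightarrow\Pi(f)\int_0^t\!\!\int\rho_s^2e_\omega\,dx\,ds\quad\text{in probability}.
\end{equation}
Then $\Pi$ extends continuously to the closure of $C_c^\infty$ in $\B_-$. Moreover $b_N\FN\Rightarrow\U_\sigma$, where $b_N^2=N^{d/2-1}/(\beta^2a_N)$ and $\sigma^2=\Pi(\vt_*)$.
\end{prop}

\begin{proof}
The integral in \eqref{lln} is finite by Definition \ref{good}. Take $f\ge\ind_{|\cdot|\le1}$ and $\omega=0$. Then \eqref{lln} says that a sequence of nondecreasing processes has a continuous limit. By \eqref{cells}, the sum $\sum_{n<Nt}b_N^2\beta^2\|Z_n\|^2$ is therefore tight, and its largest term tends to $0$ in probability. This domination extends \eqref{lln} to $f=\vt_*$. Integrating in $\omega$, we may also replace $e_\omega$ by any Schwartz function.

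By \eqref{bracket}, the predictable quadratic variation of $b_NM_{\lfloor Nt\rfloor}(\phi)$ converges to $\sigma^2\int_0^t\!\int\rho_s^2\phi^2$. By \eqref{ui} the conditional Lindeberg condition holds. The martingale central limit theorem \cite[Theorem VIII.3.33]{JS} gives convergence to continuous Gaussian martingales with these brackets, jointly over finitely many $\phi$.

Stop when $\sum_nb_N^2\beta^2\|Z_n\|^2$ is about to exceed a large constant. Doob's inequality, \eqref{ui} and \eqref{mode} bound the stopped value of $\E\sup_{s\le t}|b_N\FN(s,e_\omega)|^2$ by $C(1+|\omega|)^6$. Hence $\sup_{s\le t}\|b_N\FN(s)\|_{H^{-a}}$ is tight for $a>d/2+3$. For $a<-\alpha-d/2$ the space $H^{-a}$ embeds compactly in $\mathcal X$. Equation \eqref{dshe} gives equicontinuity against each test function, so $b_N\FN$ is tight. Every limit point solves the weak form of \eqref{ew}, which determines its law.
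\end{proof}

\section{Limit formulas and estimates for the quadratic variation in $d=2$}\label{s4}

\subsection{The resolvent}
For $t\ge1$ put $z=e^{-1/t}$ and write $R(z)f=\ell_t(f)-\mathbf a_tf$, where $\ell_t(f)=R(z)f(0)$. By \eqref{llt},
\begin{equation}\label{ell}
\ell_t(f)=\frac{\log t}{4\pi\sqrt{\det\Sigma}}\int f+O(\|f\|_{\B_-}).
\end{equation}
By \eqref{osc}, $\mathbf a_t:\B_-\to\B_+$ is within $O(t^{-1/2})$ of $\mathbf af=\sum_n(P^nf(0)-P^nf)$, and $\mathbf a$ is continuous in $\vs$.

\begin{lem}\label{liouville}
At $\vs=0$ the operator $1+V\mathbf a$ is invertible on $\B_-$.
\end{lem}

\begin{proof}
By Lemma \ref{kernel}(d) it suffices to prove injectivity. Suppose $f$ is real and $f+V\mathbf af=0$. Then $g=\mathbf af$ satisfies $(P-1)g=f$, so $\pd g=g$ and $g$ is continuous. The errors in \eqref{llt} are summable in $n$, and each vanishes as $|x|\to\infty$. Thus $g$ has a limit in $[-\infty,\infty]$ at infinity, and it attains its maximum or its minimum. By irreducibility $g$ is constant, so $f=0$.
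\end{proof}

Let $L$ be this inverse and set $\Pi(f)=\int Lf$. Fix a large $t_0$. For $t\ge t_0$ and large $N$, the inverse $L_t=(1+zV\mathbf a_t)^{-1}$ exists at $\vs=\vs_N$ and is uniformly bounded. It tends to $L$ as $t,N\to\infty$. Now $(1-zVR(z))f=L_t^{-1}f-z\ell_t(f)\vt$. This operator is invertible whenever $D(t):=1-z\ell_t(L_t\vt)\ne0$, with inverse
\begin{equation}\label{inverse}
B_tf=L_tf+\frac{z\ell_t(L_tf)}{D(t)}L_t\vt.
\end{equation}
At $\vs=0$ we have $\vt=0$, so $\sum_nz^n\pd^nf(0)=\ell_t(L_tf)$. Hence $\pi^{\rm inv}$ is well defined and $\Pi=2\pi\,\pi^{\rm inv}$. By \eqref{ell}, uniformly for $t_0\le t\le t'\le N^2$,
\begin{equation}\label{D}
D(t)=1-\frac{\gx(v)^2}2\frac{\log t}{\log N}+o(1),\qquad |D(t')-D(t)|\le C\beta^2\Big(1+\log\frac{t'}t\Big).
\end{equation}

Suppose $D>0$ on $[t_0,t]$. Since $r(T)\le1+C\beta^2<e^{1/t_0}$, Lemma \ref{res} shows that $zr(T)<1$. It then gives
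\[
(1-z)\sum_nz^n\Gamma_n=1+z\ell_t(B_t\vt)=1/D(t).
\]
As $\Gamma_n$ is nondecreasing, so is $1/D$ on $[t_0,t]$. Also, for $t_0/t\le\epsilon\le\frac12$,
\begin{equation}\label{abel}
\Gamma_n\le\frac{e^{n/t}}{D(t)},\qquad \Gamma_{\lfloor t\rfloor}\ge\frac1{D(\epsilon t)}-\frac{Ce^{-1/\epsilon}}{D(t)}.
\end{equation}
The second bound follows by applying the first to the terms $n>t$ of the series for $1/D(\epsilon t)$.

\begin{lem}\label{sub}
Suppose $\beta^2\Gamma_N\to0$ and fix $K\ge1$. For large $N$ we have $D>0$ on $[t_0,KN]$, and on this interval
\[
\|B_t\|\le C\Gamma_N,\qquad (\beta^2+t^{-1})\|B_t\|\le C(\beta^2\Gamma_N+t^{-1}).
\]
Moreover $\Gamma_ND(N)\to1$, and $\Gamma_N^{-1}\int B_Nf\to\Pi(f)$ for $f\in\B_-$.
\end{lem}

\begin{proof}
Fix a large $\Lambda$ and let $t_1$ be the first $t\ge t_0$ with $D(t)=\Lambda\beta^2$. By \eqref{D}, $t_1\to\infty$. If $t_1\le N$, then \eqref{D} and \eqref{abel} with a small fixed $\epsilon$ give $\Gamma_N\ge1/(2\Lambda\beta^2)$. This fails for large $N$. Hence $\min_{[t_0,N]}D/\beta^2\to\infty$.

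By \eqref{D}, $D$ stays positive up to $KN$, and $D(cN)\sim D(N)$ for every $c>0$. Then \eqref{abel} gives $\Gamma_ND(N)\to1$. Formula \eqref{inverse} gives $\|B_t\|\le C/D(t)$. This is $O(\Gamma_N)$ throughout and $O(1)$ for $t\le\beta^{-2}$, which proves both bounds. Finally, \eqref{ell} gives $z\ell_t(L_tf)\int L_t\vt=(1-D(t))\int L_tf+O(\beta^2)$. Therefore $D(N)\int B_Nf=\int L_Nf+O(\beta^2)$.
\end{proof}

Until the proof of Theorem \ref{main1}(c) we assume $\beta^2\Gamma_N\to0$.

\begin{prop}[Limit formula]\label{limit2}
If $f\in\B_-$, $\theta=\omega/\sqrt N$ and $x_N/\sqrt N\to x\ne0$, then
\[
\Gamma_N^{-1}\sum_{n<Nt}T_\theta^nf(x_N)\to\Pi(f)\int_0^t\!\!\int e_\omega(w)G_s(w)G_s(w+x)\,dw\,ds.
\]
\end{prop}

\begin{proof}
Fix $\lambda>0$ and let $z=e^{-\lambda/N}$, $z_*=e^{-1/N}$. For $\|g\|_{\B_-}\le1$ put $u=R_\theta(z)g-R(z_*)g$. By \eqref{llt}, $|u(0)|\le C$. Use $\|z^nP_\theta^n-z_*^nP^n\|_{\B\to\B}\le CnN^{-1/2}$ for $n\le N^{1/8}$, and \eqref{osc} for larger $n$. This gives $|u(x)-u(0)|\le CN^{-1/16}(1+|x|)$. Since $V1=O(\beta^2)$ and $zV_\theta-z_*V=O(N^{-1/2})$, we obtain
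\[
\|zV_\theta R_\theta(z)-z_*VR(z_*)\|_{\B_-\to\B_-}\le C\beta^2=o(1/\|B_N\|).
\]
So $g_N=\Gamma_N^{-1}(1-zV_\theta R_\theta(z))^{-1}f$ differs from $\Gamma_N^{-1}B_Nf$ by $o(1)$ in $\B_-$. In particular it is bounded, and $\int g_N\to\Pi(f)$. By Lemma \ref{res} and \eqref{llt},
\[
\Gamma_N^{-1}\sum_nz^nT_\theta^nf(x_N)=\sum_nz^nP_\theta^ng_N(x_N)\to\Pi(f)\int_0^\infty\!\!\int e^{-\lambda s}e_\omega(w)G_s(w)G_s(w+x)\,dw\,ds.
\]
Here each fixed term tends to $0$ because $|x_N|\to\infty$, and the errors in \eqref{llt} are summable. For $f\ge0$ these are Laplace--Fourier transforms of positive measures on space-time, so the continuity theorem applies. The general case follows by linearity.
\end{proof}

\subsection{A second moment estimate}
For a time interval $J$ write $\mathcal R(J)=\sum_{n\in J}\|Z_n\|^2$. Fix $t$, and let $N'\asymp N$ be a power of two larger than $Nt$. For $s$ a power of two, let $\mathcal J_s$ be the partition of $[0,N')$ into intervals of length $s$. Put $Y_{n,s}=s\|Z_n\bar A^{2s}\|^2$ and
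\[
u_s=\Big(\sum_{J\in\mathcal J_s}\E\max_{n\in J}Y_{n,s}^2\Big)^{1/2},\qquad w_s=\Big(\sum_{J\in\mathcal J_s}\E\,\mathcal R(J)^2\Big)^{1/2}.
\]
These are finite by Lemma \ref{step}. Below, $r$ and $s$ range over powers of two in $[s_0,N']$.

\begin{prop}\label{fourth}
There is $s_0$ such that $u_s\le C(s/N)^\e$ and $w_s\le C\Gamma_N(s/N)^\e$ for all large $N$.
\end{prop}

\begin{proof}
Take $s_0\ge t_0$ to be a large power of two. Until the last sentence, constants do not depend on $s_0$.

\textbf{Step 1.} By Lemma \ref{free} and \eqref{cells}, $\|Z_n\bar A^k\|^2\le CY_{n,s_0}/(k+1)$ for $k<2s_0$. Since $\|Z_n\bar A^k\|$ decreases in $k$,
\begin{equation}\label{dyadic}
\q{Z_n}{R(e^{-1/s})F}=\sum_ke^{-k/s}\|Z_n\bar A^k\|^2\le C\log s_0\sum_{r\le s}Y_{n,r}.
\end{equation}
By Lemma \ref{res}, $\sum_{k<s}T^kF\le e\|B_s\|R(e^{-1/s})F$. Expanding the square and conditioning on the earlier time gives, for $J\in\mathcal J_s$,
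\[
\E\,\mathcal R(J)^2\le2e\|B_s\|\,\E\Big[\mathcal R(J)\max_{n\in J}\q{Z_n}{R(e^{-1/s})F}\Big].
\]
Apply Cauchy--Schwarz and \eqref{dyadic}. Bound $\max_JY_{n,r}^2$ by the sum of the maxima over the subintervals of length $r$. Summing over $J$ gives
\begin{equation}\label{rec1}
w_s\le C\|B_s\|\log s_0\sum_{r\le s}u_r.
\end{equation}

\textbf{Step 2.} Let $J=[a,a+s)$ and $b=a+2s$. For $n\in J$ we have $Y_{n,s}\le s\|Z_n\bar A^{b-n}\|^2$. The process $n\mapsto Z_n\bar A^{b-n}$ is a Hilbert space valued martingale started at $\bar Z_b$. Its increments are $\Delta_k\bar A^{b-k-1}$, where $\Delta_k=Z_k(A_{k+1}-\bar A)$. Lemma \ref{step} and \eqref{taylor} give
\[
\E[|\hat\Delta_k(\xi)|^4\mid\F_k]^{1/2}\le C(\beta^2+|\xi|^2\wedge1)\|Z_k\|^2.
\]
Integrate over the dual group against $|\varphi|^{2j}\hat F$. By Minkowski's inequality,
\[
\E[\|\Delta_k\bar A^j\|^4\mid\F_k]^{1/2}\le Cj^{-1}(\beta^2+j^{-1})\|Z_k\|^2.
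\]
For Hilbert space martingale differences $d_k$, Burkholder's inequality gives
\[
\E\max_n\Big\|\sum_{k<n}d_k\Big\|^4\le C\,\E\Big(\sum_k\|d_k\|^2\Big)^2\le C\,\E\Big(\sum_k\E[\|d_k\|^4\mid\F_k]^{1/2}\Big)^2,
\]
where the last step subtracts the compensator. Therefore
\[
\Big\|\max_{n\in J}Y_{n,s}\Big\|_{L^2}\le Cs\|\bar Z_b\|^2+C\sum_{r\ge s}\frac sr\Big(\beta^2+\frac1r\Big)\big\|\mathcal R([b-2r,b-r)\cap[0,N'))\big\|_{L^2}.
\]
The last interval meets at most two members of $\mathcal J_r$, and each member is met for $O(r/s)$ choices of $J$. Take the $\ell^2$ norm over $J$ and use \eqref{mean} with $\e<\frac12$. This gives
\begin{equation}\label{rec2}
u_s\le C(s/N)^\e+C\sum_{r\ge s}(s/r)^{1/2}(\beta^2+r^{-1})w_r.
\end{equation}

\textbf{Step 3.} Let $U=\max_s(N/s)^\e u_s$. By \eqref{rec1}, \eqref{rec2} and Lemma \ref{sub},
\[
U\le C+C\log s_0\,(\beta^2\Gamma_N+s_0^{-1})\,U.
\]
Choosing first $s_0$ and then $N$ large gives $U\le C$, and \eqref{rec1} bounds $w_s$.
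\end{proof}

\subsection{Proof of Theorem \ref{main1}}
\textbf{Part (a).} We check \eqref{lln} with $a_N=\Gamma_N$. By \eqref{ui}, \eqref{mode} and Proposition \ref{fourth}, $\E|\FN(s,e_\omega)|^2\le C\beta^2\Gamma_N\to0$. Hence $\mathfrak H^N(s,\cdot)\to\rho_s$ weakly in probability.

Cut $[0,Nt)$ into $m$ nearly equal intervals. Replace the contribution of each to $\Gamma_N^{-1}Q_N^f(t,e_\omega)$ by its conditional expectation at the start of that interval. The errors are orthogonal. By Proposition \ref{fourth} their total variance is at most $Cm^{-2\e}$.

For the interval starting at $n\approx Ns$, the conditional expectation is $\iint\Phi_N\,dZ_n\,dZ_n$ for a deterministic kernel $\Phi_N$. By Proposition \ref{limit2}, in macroscopic coordinates and locally uniformly off the diagonal, $\Phi_N$ converges to
\[
\Pi(f)\int_0^{t/m}\!\!\int e_\omega(w)G_{s'}(w-x)G_{s'}(w-y)\,dw\,ds'.
\]
To control the diagonal, fix $\epsilon>0$. Lemma \ref{sub} and \eqref{osc} give
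\[
|\Phi_N(x,y)|\le CR(e^{-1/N})F(x-y)\le CR(e^{-1/(\epsilon N)})F(x-y)+C_\epsilon.
\]
The first term contributes $O(\epsilon^\e)$ in $L^2$, by \eqref{dyadic} and Proposition \ref{fourth}. The second is bounded, and $\rho_s\otimes\rho_s$ does not charge the diagonal. So the conditional expectation converges to $\Pi(f)\int_s^{s+t/m}\!\int\rho_{s'}^2e_\omega$. Sum over the intervals and let $m\to\infty$. Proposition \ref{reduce} now gives (a), with $\sigma^2=\Pi(\zeta_v)=2\pi\gx(v)^2$.

\textbf{Part (b).} If $\gx(v)^2<2$, then \eqref{D} and \eqref{abel} show that $\Gamma_N$ is bounded. Lemma \ref{sub} then gives $\Gamma_N\sim1/D(N)\to(1-\frac12\gx(v)^2)^{-1}$.

\textbf{Part (c).} Pass to a subsequence on which $\beta^2\Gamma_N\ge c$, and suppose that $b_N\FN(t,\phi)$ has a nondegenerate Gaussian limit. The centered variable $\FN(t,\phi)$ is bounded below. This forces $b_N\to\infty$, and hence $\delta_N:=\E|\FN(t,\phi)|\to0$.

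Dilute the environment: independently for each $n$, keep $A_n$ with probability $a$, and otherwise replace it by $\bar A$. The diluted field $\FN_a$ is the conditional expectation of $\FN$ given the coins and the kernels that were kept. Therefore $\E|\FN_a(t,\phi)|\le\delta_N$. The diluted second moment $\Gamma_N^a$ is continuous in $a$ and equals $1$ at $a=0$. So we can choose $a=a(N)$ with $\beta^2\Gamma_N^a=\max(\delta_N,\beta)$. Along a further subsequence $a(N)$ converges.

Dilution preserves independence in time and the mean $\bar A$. It replaces $V_\theta$ by $aV_\theta$, and it multiplies $\Delta$ in Lemma \ref{step} by an independent indicator. All the lemmas of Section \ref{s2} remain valid. So does Lemma \ref{liouville}, because $a\pd+(1-a)P$ is irreducible. The proofs of (a) and (b) use nothing else about the environment, so they apply to the diluted model. Since $\Gamma_N^a\to\infty$, part (b) shows that its noise coefficient is nonzero. Part (a) then gives $\E|\FN_a(t,\phi)|\ge c\max(\delta_N,\beta)^{1/2}$. This exceeds $\delta_N$ for large $N$, a contradiction. \qed

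\section{The subcritical and supercritical regimes in $d\ge3$}\label{s5}

By \eqref{osc}, the series $R(1)=\sum_nP^n:\B_-\to\B$ converges in norm, and its values vanish at infinity. For $z\le1$ the operator $(VR(z))^2$ is compact on $\B_-$. Indeed, by Lemma \ref{kernel}(c), one factor yields a pointwise convergent subsequence, and the other turns this into norm convergence. Thus the Fredholm alternative holds for $1-zVR(z)$.

\begin{lem}\label{green}
Let $v$ be subcritical. For $\vs$ near $v$, the function $\sum_nT^nF$ is bounded and depends continuously on $\vs$ in $\B$. In particular such $\vs$ are subcritical.
\end{lem}

\begin{proof}
Take $\vs=v$. The martingale $W_n(0)$ converges in $L^2$, so $T^n1$ converges uniformly to a function $g_0=Tg_0$. It tends to $1$ at infinity, because each $T^n1$ does. It is continuous, and positive by irreducibility.

Suppose $f=zVR(z)f$ with $f$ real and $z\le1$. Then $g=R(z)f$ satisfies $g=zTg$, is continuous, and vanishes at infinity. If $g/g_0$ had a positive maximum, we would have $z=1$, and $g/g_0$ would be constant by irreducibility. That is impossible. The same holds for $-g$, so $g=0$ and $f=0$.

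Hence $1-zVR(z)$ is invertible for all $z\in[0,1]$. By norm continuity this persists for $\vs$ near $v$. Lemma \ref{res} and monotone convergence give $\sum_nT^nF=R(1)(1-VR(1))^{-1}F$. Finally, $\Gamma_n\le1+C\sum_kT^kF(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(a)]
At $\vs=v$ we have $\int T^{m+1}f-\int T^mf=\int VT^mf$, which is summable in $m$ by Lemma \ref{green}. So $\Pi(f)=\lim_m\int T^mf$ is a bounded functional on $\B_-$. Taking Ces\`aro means shows that $\Pi(\vt)$ is the stated $\sigma^2$. We check \eqref{lln} with $a_N=1$.

\textbf{Step 1.} For $n\ge m$ let $Z_n^m=\bar Z_{n-m}A_{n-m,n}$, and let $Z_n^m=Z_n$ otherwise. The terms of
\[
Z_n-Z_n^m=\sum_{m\le k<n}\bar Z_{n-k-1}(A_{n-k}-\bar A)A_{n-k,n}
\]
are orthogonal, with second moments $\q{\bar Z_{n-k-1}}{VT^kF}$. By \eqref{mean},
\[
N^{d/2-1}\sum_{n<Nt}\E\|Z_n-Z_n^m\|^2\le C\Big\|V\sum_{k\ge m}T^kF\Big\|_{\B_-}.
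\]
By Lemmas \ref{green} and \ref{kernel}(c), the right side is bounded, and it tends to $0$ as $N\to\infty$ and then $m\to\infty$.

Let $f\in C_c^\infty$ and $\theta=\omega/\sqrt N$. Since $|\hat f|\le C\hat F$, we have $|\iint e^{i\theta\cdot x}f(x-y)\eta(dx)\eta'(dy)|\le C\|\eta\|\|\eta'\|$ for signed measures. So it suffices to prove \eqref{lln} for $Z^m$ with $m$ fixed, and with $\int T^mf$ in place of $\Pi(f)$.

\textbf{Step 2.} The terms $n<m$ are negligible by \eqref{mean}. For $n\ge m$ the $n$th term has the form $\iint\Xi_n(x,y)\bar Z_{n-m}(dx)\bar Z_{n-m}(dy)$, where $\Xi_n$ depends only on $A_{n-m+1},\dots,A_n$. We have $\E|\Xi_n(x,y)|\le C_mF(x-y)$. The variables $\Xi_n(x,y)$ are uniformly integrable. Indeed, they are bounded by $CA_{n-m,n}(x,I)A_{n-m,n}(y,I)$, and $W_m(0)$ is continuous in $\vs$ in $L^2$.

At an arbitrarily small cost in $L^1$, we may therefore take $\Xi_n$ bounded and supported where $|x-y|$ is bounded. The terms are then $m$-dependent and at most $C\|\bar Z_{n-m}\|^2$. By \eqref{mean}, their sum multiplied by $N^{d/2-1}$ has variance $O(N^{-\e})$.

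The mean of the untruncated term is $\iint e^{i\theta\cdot x}P_\theta^{n-m}T_\theta^mf(x-y)\nu_N(dx)\nu_N(dy)$. By \eqref{llt}, $N^{d/2}$ times this converges to $(\int T^mf)\int\rho_s^2e_\omega$ when $n/N\to s>0$. Small $s$ are controlled by \eqref{mean}. This proves \eqref{lln}, and Proposition \ref{reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(b)]
\textbf{Step 1.} Take $\vs=v$, so that $r=r(T)>1$. Lemma \ref{res} and the Fredholm alternative give $f\in\B_-$ such that $g=R(1/r)f\ne0$ satisfies $Tg=rg$. This function is continuous. It decays exponentially, since $|P^nf|\le C\min(1,C^nF)$.

We have $T|g|\ge r|g|$, so $T^j|g|$ increases with $j$. By irreducibility and compactness, $\psi=T^j|g|$ is positive on the closed unit ball for some $j$. It still decays exponentially, and $T\psi\ge r\psi$. By \eqref{cells}, $\q\eta\psi\asymp\|\eta\|^2$ for $\eta\ge0$. Also,
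\[
T^m1-1\ge cr^m\ind_{|\cdot|\le1}-\min(1,C^mF),
\]
and the last function contributes at most $Cm^d\|\eta\|^2$ when paired with $\eta^{\otimes2}$. We can thus fix $m$ such that, for all $\eta\ge0$,
\begin{equation}\label{grow}
\E\|\eta A_{0,m}\|^2\ge3\|\eta\|^2,\qquad \sum_{k<m}\E\q{(\eta A_{0,k})}\vt=\q\eta{T^m1-1}\ge3\|\eta\|^2.
\end{equation}

\textbf{Step 2.} Return to $\vs=\vs_N$. Let $\phi(x)=\exp(-\sqrt{1+|x|^2})$, $M_n=M_n(\phi)$ and $Y_n=\|\phi_nZ_n\|^2$. The measure $\phi_nZ_n$ evolves by the kernels $\phi_n(x)^{-1}\phi_{n+1}(y)A_{n+1}(x,dy)$. As $\log\phi$ is Lipschitz, these differ from the kernels with tilt $v$ by at most $o(1)A_{n+1}^\sharp$, where
\[
A_n^\sharp(x,dy)=e^{v\cdot(y-x)+\delta|y-x|}K_n(x,dy).
\]
Lemma \ref{step}, applied to each Fourier mode, shows that $\|\eta A_1^\sharp\|^2/\|\eta\|^2$ is uniformly integrable. The same lemma shows that $M_{n+1}-M_n$ has conditional variance $\q{(\phi_nZ_n)}\vt+o(Y_n)$. Iterating $m$ times and using \eqref{grow}, we get for large $N$
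\[
\E[Y_{n+m}\mid\F_n]\ge2Y_n,\qquad \E[(M_{n+m}-M_n)^2\mid\F_n]\ge2Y_n.
\]
The ratios $Y_{n+1}/Y_n$ and $(M_{n+m}-M_n)^2/Y_n$ are conditionally uniformly integrable. In particular $\PP((M_{n+m}-M_n)^2\ge Y_n\mid\F_n)\ge c$.

\textbf{Step 3.} Suppose $b_N\FN$ is tight. By \eqref{dshe}, $b_N\max_{n\le Nt}|M_{n+m}-M_n|\to0$ in probability. Let $\tau$ be the first $n$ with $b_N^2Y_n>\epsilon$. Step 2, applied at time $\tau$, gives $\PP(\tau\le Nt)\to0$.

Put $\tau'=\tau\wedge\lceil Nt\rceil$ and $\mathcal E=\E\sum_{n<\tau'}Y_n$. Then
\[
2\mathcal E\le\E\sum_{n<\tau'}Y_{n+m}\le\mathcal E+C\,\E[Y_{\tau'};\tau'>0].
\]
Split according to whether $Y_{\tau'}\le KY_{\tau'-1}$. The last expectation is then at most $K\epsilon b_N^{-2}+o_K(1)\mathcal E$, where $o_K(1)\to0$ as $K\to\infty$. A large fixed $K$ gives $b_N^2\mathcal E\le C\epsilon$.

For $\tilde\phi\in C_c^\infty$ we have $|\tilde\phi|\le C\phi$, so the bracket of $M(\tilde\phi)$ is at most $C\sum_nY_n$. Since $\epsilon$ is arbitrary, $b_NM(\tilde\phi)\to0$. By \eqref{dshe}, every limit point of $b_N\FN$ is a tempered solution of the heat equation with zero initial data. It therefore vanishes.
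\end{proof}

\section{The critical surface in $d\ge3$}\label{s6}

We now impose Assumption \ref{a2} and fix $\vs=v$. The matrices $A_n$ are bounded, and $V$ has finitely many nonzero entries. Only these finite-range properties, the mean $\bar A$ and the irreducibility of $T$ and $P$ are used below. The results therefore apply equally to the transposed matrices, whose two-point kernel is the transpose of $T$. Objects attached to the transposed model carry a star.

\subsection{The ground state and the two spines}
Let $\varrho$ be the total $T$-weight of paths from $0$ that end at their first return to $0$. If $\varrho<1$, then $\sum_nT^n(0,x)<\infty$ for all $x$, so $v$ is subcritical. The converse holds by Lemma \ref{green}. If $\varrho>1$, then $T^n(0,0)$ grows exponentially. If $\varrho=1$, then $T^n(0,0)\le1$, so $\Gamma_n=O(n)$ by irreducibility. Thus $v$ is critical exactly when $\varrho=1$. Since $\varrho$ is lower semicontinuous in $v$, it equals $1$ on the boundary of the open subcritical set. From now on $\varrho=1$.

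Let $h(x)$ be the $T$-weight of paths from $x$ stopped at their first visit to $0$, with $h(0)=1$. This function is positive, finite and even, and $Th=h$. The kernel $T^h(x,y)=T(x,y)h(y)/h(x)$ defines an irreducible recurrent chain $X$ with invariant measure $\varpi=hh^*$. It is aperiodic because $T(0,0)>0$.

Let $\K\ni0$ be a finite set outside which the rows of $T$ and $P$ agree. Then $h$ is comparable to the probability that the $P$-walk hits $\K$. It is therefore comparable to the Green function $\mathsf g(x)=\sum_nP^n(x,0)$, which is asymptotic to $c(x\cdot\Sigma^{-1}x)^{1-d/2}$ by \cite[Theorem 4.3.1]{LL}. Since $(1-P)h=Vh$, we have $h=\mathsf g*Vh$. Hence
\begin{equation}\label{ch}
\frac{h(x)}{\mathsf g(x)}\to c_h:=\sum\vt^*h>0,\qquad \frac{h^*(x)}{\mathsf g(x)}\to c_h^*:=\sum\vt h^*>0\qquad(|x|\to\infty).
\end{equation}
The chain started at $x\notin\K$ avoids $\K$ for $n$ steps with probability at most $P^nh(x)/h(x)\le Cn^{-1/2}/h(x)$. So the gaps between visits to $\K$ have tails $O(n^{-1/2})$, conditionally on the past. Let $t_0<t_1<\cdots$ be the visits to $0$. There are $O(j+1)$ visits to $\K$ before $t_j$ in expectation. Truncating each gap at $n$ gives, from any fixed starting point,
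\begin{equation}\label{tail}
\operatorname{Prob}(t_j>n)\le C(j+1)n^{-1/2}.
\end{equation}

Fix a finitely supported $\eta_0\ge0$, not identically zero, and let $\eta_n=\eta_0A_{0,n}$. Then $H_n=\q{\eta_n}h$ is a nonnegative martingale. Since $h\asymp\mathsf g$ and $\mathsf g$ is positive definite,
\begin{equation}\label{Hbounds}
\|\eta_n\|_{\ell^2}^2\le H_n,\qquad \sup(h*\eta_n)^2\le CH_n,\qquad H_{n+1}\le CH_n.
\end{equation}
Define a law $\Q$ of the environment together with two paths $S,S'$. Start the paths from the law $\eta_0(x)\eta_0(x')h(x-x')/H_0$. From $(x,x')$, draw the next matrix and the next positions with law
\[
\PP(dA)\,A(x,y)A(x',y')\,h(y-y')/h(x-x').
\]
Under $\Q$ the difference $X=S-S'$ is the chain $T^h$, and the environment has density $H_n/H_0$ on $\F_n$. Given $\F_n$, the probability of a pair of paths is proportional to the product of their quenched weights times $h(X_n)$. For an $(\F_n)$-stopping time $\tau$ and $f\ge0$, it follows that
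\begin{equation}\label{spine}
\E\sum_{k<\tau}\q{\eta_k}f=H_0\,\Q\Big[\sum_{k<\tau}\frac fh(X_k)\Big].
\end{equation}

\begin{lem}\label{positive}
For $\eta_0=\delta_0$, we have $\liminf_jj^{-1}\log H_{t_j}>0$ almost surely under $\Q$.
\end{lem}

This is proved in Appendix \ref{app}. Let $\tau_u=\inf\{k:H_k>u\}$, so that $\PP(\tau_u<\infty)\le H_0/u$.

\begin{prop}[Truncated limit formula]\label{trunc}
There is $\lambda\in(0,\infty)$, independent of $\eta_0$, with the following property. For finitely supported $f$ and any $m=m(u)\in[\log^3u,\infty]$,
\[
\frac1{\log u}\,\E\sum_{k<\tau_u\wedge m}\q{\eta_k}f\longrightarrow\frac{H_0}\lambda\sum fh^*\qquad(u\to\infty).
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} Put $a_{i,j}=2\log A_{t_i,t_j}(S_{t_i},S_{t_j})$ and $b=2\log\eta_{t_0}(S_{t_0})$. The array $a_{i,j}$ is superadditive. The recentered pieces of environment and paths between successive $t_j$ are i.i.d. Summing over the possible endpoints of an excursion and using \eqref{tail}, we get $\Q(a_{0,1}\le-s)\le Cn^{d+1}e^{-s}+Cn^{-1/2}$ for every $n$. So the negative part of $a_{0,1}$ is integrable, and likewise for $b$. By Kingman's theorem, almost surely
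\[
a_{0,j}/j\to\lambda:=\sup_r\Q[a_{0,r}]/r\in(-\infty,\infty].
\]
Clearly $H_{t_j}\ge e^{b+a_{0,j}}$. Given $\F_n$, the probability that both paths pass through $(k,y)$ and $(n,x)$ is $\eta_k(y)^2A_{k,n}(y,x)^2/H_n$. There are polynomially many such pairs of points with $n\le j^3$. With \eqref{tail} this gives $\Q(H_{t_j}>j^Ce^{b+a_{0,j}})\to0$ for a large $C$. Hence $j^{-1}\log H_{t_j}\to\lambda$ in probability, and $\lambda>0$ by Lemma \ref{positive}.

\textbf{Step 2.} Let $J_u=\#\{j:t_j<\tau_u\}$. The sequence $\log H_{t_{ri}}$ dominates the random walk $b+\sum_{l<i}a_{rl,r(l+1)}$. A random walk with drift $a>0$ passes the level $s$ in mean time $(a^{-1}+o(1))s$. Optimizing over $r$ gives
\begin{equation}\label{Jupper}
\limsup_u\Q[J_u]/\log u\le1/\lambda.
\end{equation}
To see that $\lambda<\infty$, expand $H_{k+1}$ in $A_{k+1}-\bar A$. By finite range, the linear term has conditional variance at most $C\sup(h*\eta_k)^2\|\eta_k\|_{\ell^2}^2$. The quadratic term has conditional second moment at most $C\|\eta_k\|_{\ell^2}^4$. Using $x\log x\le x(x-1)$ and \eqref{Hbounds}, we find
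\[
\Q\Big[\log\frac{H_{k+1}}{H_k}\,\Big|\,\F_k\Big]\le\frac{\operatorname{Var}(H_{k+1}\mid\F_k)}{H_k^2}\le C\frac{\|\eta_k\|_{\ell^2}^2}{H_k}=C\,\Q(X_k=0\mid\F_k).
\]
The process $1/H$ is a $\Q$-supermartingale, so the negative part of $\log H$ is uniformly integrable. Summing up to $\tau_u$ gives $\log(u/H_0)\le C\,\Q[J_u]$. With \eqref{Jupper} this shows $\lambda<\infty$.

\textbf{Step 3.} Take $j=\lfloor(1-2\epsilon)\lambda^{-1}\log u\rfloor$. If $\tau_u\le t_j$, then either $H_{t_j}\ge u^{1-\epsilon}$, or $H$ falls below $u^{1-\epsilon}$ after $\tau_u$. The first event has vanishing probability by Step 1. The second has probability at most $u^{-\epsilon}$, by the maximal inequality for $1/H$. Together with \eqref{Jupper}, this gives $J_u/\log u\to1/\lambda$ in $L^1(\Q)$. By \eqref{tail}, the same holds for the number $J$ of visits to $0$ before $\tau_u\wedge m$.

The sum of $f/h$ over one excursion has mean $\sum fh^*$. By Wald's identity, the $\Q$-expectation in \eqref{spine} equals $\Q[J]\sum fh^*+O(1)$. The error comes from the pieces before $t_0$ and after $\tau_u\wedge m$. It is bounded because $f$ has finite support.
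\end{proof}

\subsection{Proof of Theorem \ref{main3}}
We prove \eqref{lln} with $a_N=\log N$ and $\Pi(f)=\frac{d+2}{2\lambda^*}c_h\sum fh^*$. Proposition \ref{reduce} then gives the theorem, with
\begin{equation}\label{sigmac}
\sigma^2=\frac{(d+2)\,c_hc_h^*}{2\lambda^*}.
\end{equation}
Let $O_{n,x}=\sum_y\eta_0(y)Z_n(x+y)$ and $\phi=e_\omega$. By polarization it suffices to show that
\begin{equation}\label{goal}
\frac{N^{d/2-1}}{\log N}\sum_{n<Nt}\sum_x\phi_n(x)O_{n,x}^2\to c_0\int_0^t\!\!\int\rho_s^2\phi,\qquad c_0=\frac{d+2}{2\lambda^*}c_h\q{\eta_0}{h^*}.
\end{equation}

Extend the environment to negative times and set $\eta_k^{n,x}(y)=\sum_{y'}A_{n-k,n}(x+y,x+y')\eta_0(y')$. For each $(n,x)$ this is a copy of the process $\eta_k$ of the transposed model. Below, $\eta_k$ and $\tau_u$ refer to that model. The process
\[
O_{n,x}(k)=\sum_y\bar Z_{n-k}(x+y)\eta_k^{n,x}(y),\qquad 0\le k\le n,
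\]
is a nonnegative martingale ending at $O_{n,x}$. We hold it constant after time $n$. Since $A\le C\bar A$ and the range is finite, its increments have conditional variance at most $C\sum_y\bar Z_{n-k}(x+y)^2\eta_k^{n,x}(y)^2$. For stopping times $\tau\le\tau'$ of the transposed model, translation invariance and \eqref{mean} give
\begin{equation}\label{compare}
N^{d/2-1}\sum_{n<Ns}\sum_x\E|O_{n,x}(\tau')-O_{n,x}(\tau)|^2\le Cs^\e\,\E\sum_{\tau\le k<\tau'}\|\eta_k\|_{\ell^2}^2.
\end{equation}

\textbf{Step 1.} Put $m=\lceil\log^4N\rceil$, $u_\pm=N^{1+d/2}(\log N)^{\pm10d}$, $\tau_+=\tau_{u_+}$ and $\tau_-=\tau_{u_-}\wedge m$. By a union bound, with high probability $\tau_+=\infty$ at every $(n,x)$ with $n<Nt$ and $|x-n\mathbf m|\le\sqrt N\log^2N$. At the other sites, the sum of the means of $O_{n,x}$, stopped or not, is smaller than any power of $N$. So we may replace $O_{n,x}$ by $O_{n,x}(\tau_+)$ in \eqref{goal}.

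By Proposition \ref{trunc}, the right side of \eqref{compare} is $o(\log N)$ for the pair $\tau_-\le\tau_+$, and $O(s^\e\log N)$ for the pair $0\le\tau_+$. So we may further replace $\tau_+$ by $\tau_-$. We may also discard the times $n<\epsilon N$, at a cost $O(\epsilon^\e)$.

\textbf{Step 2.} Let $\mathcal M_{n,x}=\sum_y\eta_{\tau_-}^{n,x}(y)$. Optional stopping and Proposition \ref{trunc} give
\[
\E\mathcal M_{n,x}^2=\Big(\sum\eta_0\Big)^2+\E\sum_{k<\tau_-}\q{\eta_k}{\vt^*}=(c_0+o(1))\log N.
\]
For $n\ge\epsilon N$, $k\le m$ and $|y|\le Cm$, Fourier inversion gives
\[
\bar Z_n(x)\le CN^{-d/2},\qquad \|\bar Z_{n-k}(\cdot+y)-\bar Z_n\|_{\ell^2}^2\le Cm^2N^{-1-d/2}.
\]
There are only $O(m^{d+1})$ such pairs $(k,y)$. Thus $O_{n,x}(\tau_-)$ may be replaced by $\bar Z_n(x)\mathcal M_{n,x}$.

By \eqref{Hbounds}, $\mathcal M_{n,x}^2\le Cm^du_-$. These variables are independent at space-time distances above $Cm$. Therefore
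\[
\operatorname{Var}\Big(N^{d/2-1}\sum_{\epsilon N\le n<Nt}\sum_x\phi_n(x)\bar Z_n(x)^2\mathcal M_{n,x}^2\Big)\le C\,\frac{m^{2d+1}u_-\log N}{N^{1+d/2}}\to0.
\]
By \eqref{llt}, the mean of this expression divided by $\log N$ converges to $c_0\int_\epsilon^t\!\int\rho_s^2\phi$. Letting $\epsilon\to0$ proves \eqref{goal}. \qed

\appendix
\section{Proof of Lemma \ref{positive}: growth along the spines}\label{app}

We bound $H_n$ below by a likelihood ratio, and then construct a test showing that this ratio is large. Recall the ratio limit theorem for irreducible recurrent chains \cite[Part I]{Chung}. In our normalization it reads
\begin{equation}\label{ratio}
\sum_{j<n}(T^h)^j(x,y)\sim\varpi(y)\sum_{j<n}T^j(0,0).
\end{equation}
The last sum is at least $c\sqrt n$, by \eqref{tail}. We also use the ratio ergodic theorem from the same source: the ratio of two integrable additive functionals converges almost surely to the ratio of their $\varpi$-means.

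\textbf{Step 1: reductions.} Let $L_n$ be the number of visits of $X$ to a large finite set $\K$ before time $n$. It is enough to show that
\begin{equation}\label{Agoal}
\liminf_nL_n^{-1}\log H_n>0\qquad\Q\text{-almost surely}.
\end{equation}
We may replace $A_1$ by $A_{0,m}$ for a fixed $m$, keeping $h$ and $h^*$. Indeed $H_{n+1}\le CH_n$, and a visit to $0$ forces a visit to a fixed finite set at the preceding multiple of $m$. This replacement turns $\vt$ into $\sum_{k<m}T^k\vt$. By \eqref{ratio} and \eqref{ch},
\[
\sum_xT^k\vt(x)=\sum_x\vt(x)+\sum_{j<k}\sum_{x,y}\vt^*(x)T^j(x,y)\vt(y)\sim c_hc_h^*\sum_{j<k}T^j(0,0)\to\infty.
\]
So we may assume that $\sum\vt>0$.

Let $\Q_1$ be the law of the environment and a single path from $0$, with steps drawn from $\PP(dA)A(x,y)$. Up to time $n$, the $\Q$-law of the environment and $S$ has density $\mathcal D_n=(h*\eta_n)(S_n)$ with respect to $\Q_1$. By \eqref{Hbounds}, $\mathcal D_n^2\le CH_n$.

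\textbf{Step 2: a local observable.} Fix a distant site $z$ and let $\chi_n=A_{n+1}(S_n-z,I)-1$. Under $\Q_1$ these variables are i.i.d., bounded and centered, with variance $\vt(0)>0$.

Under $\Q$ they are independent given the two paths. The conditional mean $\bar\chi_n$ is a function of $X_n$ and of the two next steps. It vanishes unless $X_n$ is within the range of dependence of $z$. Enlarge $\K$ to contain all such points. With $X_0$ distributed according to $\varpi$, the mean of $\bar\chi_0$ is
\[
\bar\chi=\sum_{x,y,y'}h^*(x)\bar A(0,y)\,\E\big[(A_1(-z,I)-1)A_1(-x,y'-x)\big]\,h(x+y-y').
\]
By \eqref{ch}, $\bar\chi=h^*(z)h(z)(\sum\vt+o(1))$ as $|z|\to\infty$. Fix $z$ with $\bar\chi>0$. The set $\K$ is now fixed too.

\textbf{Step 3: amplification.} Let $c_j$ be the $\varpi$-mean of $\bar\chi_0\bar\chi_j$. By the Markov property and \eqref{ratio},
\[
\sum_{j=1}^nc_j\sim\bar\chi^2\sum_{j<n}T^j(0,0)\ge c\sqrt n.
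\]
Hardy's inequality $\sum_n(n^{-1}\sum_{j\le n}c_j)^2\le4\sum_jc_j^2$ then forces $\sum c_j^2=\infty$. Given any $\Lambda$, we can therefore find $k_1,\dots,k_r$ with $\vt(0)^2\sum k_j^2=1$ and $\sum k_jc_j\ge\Lambda\varpi(\K)$. Put
\[
\psi_n=\chi_n\sum_{j=1}^rk_j\chi_{n+j}.
\]
Under $\Q_1$ this sequence is stationary, bounded, $r$-dependent and uncorrelated, with mean $0$ and variance $1$. Under $\Q$ its conditional mean $\bar\psi_n$ given the paths vanishes unless $X_n\in\K$. The ratio ergodic theorem gives
\begin{equation}\label{signal}
\lim_nL_n^{-1}\sum_{k<n}\bar\psi_k\ge\Lambda.
\end{equation}

\textbf{Step 4: the test.} Cut time into blocks of length $\ell$. Let $Y_i$ be $\ell^{-1/2}$ times the sum of $\psi$ over the $i$th block. For large $\ell\ge r$, the central limit theorem and Hoeffding's inequality give $\Q_1[e^{2Y_i}]\le e^4$. Cauchy--Schwarz over the odd and even blocks gives $\Q_1[\exp\sum_{i\in\mathcal I}(Y_i-2)]\le1$ for every finite set $\mathcal I$.

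For $\mathcal I=\{i_1<\dots<i_q\}$ and $i_0=0$, put $w(\mathcal I)=\prod_j\frac14(i_j-i_{j-1})^{-2}$. These weights sum to less than one over nonempty $\mathcal I$. Hence
\[
\mathcal T_n=\sum_{\emptyset\ne\mathcal I\subset\{1,\dots,n\}}w(\mathcal I)\exp\sum_{i\in\mathcal I}(Y_i-2)
\]
satisfies $\Q[\mathcal T_n/\mathcal D_{n\ell+r}]\le\Q_1[\mathcal T_n]\le1$. By Borel--Cantelli, $\Q$-almost surely $\mathcal D_{n\ell+r}\ge n^{-2}\mathcal T_n$ for large $n$.

\textbf{Step 5: conclusion.} Keep only the term of $\mathcal T_n$ in which $\mathcal I$ is the set of blocks containing a visit to $\K$. Write $L=L_{n\ell}$. These blocks contain at most $\ell L$ times. The strong law of large numbers, applied conditionally on the paths, and \eqref{signal} give
\[
\sum_{i\in\mathcal I}Y_i\ge(\Lambda+o(1))\,\ell^{-1/2}L.
\]
Let $s_j$ be the first visit to $\K$ in block $i_j$. For $j\ge3$ we have $s_j-s_{j-2}>\ell$ and $i_j-i_{j-1}\le1+(s_j-s_{j-2})/\ell$. Let $g_1,g_2,\dots$ be the gaps between visits to $\K$. By subadditivity of $\log(1+\cdot)$,
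\[
2|\mathcal I|-\log w(\mathcal I)\le C+C\sum_{j\le L}\log(1+g_j/\ell).
\]
The gaps are dominated by i.i.d.\ variables with tails $Cn^{-1/2}$. So the right side is at most $(C_1+o(1))\ell^{-1/2}L$, where $C_1$ depends on neither $\Lambda$ nor $\ell$. The same domination gives $L\ge n^{1/3}$ for large $n$.

Choose $\Lambda=C_1+1$. Then $\log\mathcal D_{n\ell+r}\ge(1+o(1))\ell^{-1/2}L_{n\ell}$. Together with $\mathcal D_n^2\le CH_n$ and $H_{n+1}\le CH_n$, this proves \eqref{Agoal}. \qed

\end{document}
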